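\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\title{\large\bf Directed Polymers in a Max-Stable Environment\\
are Exactly Solvable in the Limit of High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study directed polymers in $\R^d$ with quadratic elastic energy, in a
Poisson environment whose weights have intensity $e^{-w}dw$. Letting first the
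length and then the dimension go to infinity, we compute the free energy up to
a vanishing error, together with the Lyapunov exponents of the fractional
moments in a window of width $1/d$. The limits are not those of a tree. They
are given by volumes of polytopes related to the associahedron, which we
determine by a closed recursion. The limiting Lyapunov exponent has no freezing
transition. The solution leads to the conjecture, not proved here, that the
fluctuation exponent satisfies $\chi(d)\sim 2g_*/d$ for an explicit
$g_*\approx0.37$.
\end{abstract}

\section{Introduction}

A directed polymer is a path in $d$ transverse dimensions which pays an elastic
energy for each step and collects random weights from its environment. For the
simple random walk in an i.i.d.\ environment with all exponential moments, the
high temperature phase is well understood.

\medskip\noindent
{\bf Theorem A} (\cite{CY,JL1}) {\it There is a critical value $\beta_c$,
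positive if and only if $d\ge3$, with the following properties. For
$\beta\le\beta_c$ the normalized partition function has a positive limit and
the path is diffusive. For $\beta>\beta_c$ the quenched free energy is strictly
smaller than the annealed one.}

\medskip
We refer to \cite{JL2} for the vicinity of $\beta_c$, and to \cite{LSWZ} for
localization above it. At low temperature one would like to know the free
energy, and the exponent $\chi(d)$ of its fluctuations. In dimension $d\ge2$
neither has been computed, and it is natural to try an expansion around
$d=\infty$. The usual starting point is the polymer on a tree, solved by
Derrida and Spohn \cite{DS}, and corrections in $1/d$ were studied by Cook and
Derrida \cite{CD}. On the tree, however, two paths which have separated never
meet again, and the fluctuations stay bounded. The physics literature contains
arguments that $\chi(d)$ vanishes for large $d$ \cite{LK}, and arguments that it
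decays like $1/d$ \cite{CGMMP}; see \cite{LGO} for a recent account.

In this paper we take a polymer in $\R^d$ for which the reunion of paths
remains essential as $d\to\infty$, on every time scale, and we solve the limit.
Put
\[
D=d/2 .
\]
The environment $\eta=(\eta_t)_{t\ge1}$ consists of independent Poisson
processes on $\R^d\times\R$ with intensity
\begin{equation}\label{int}
(2\pi)^{-D}e^{-w}\,dx\,dw .
\end{equation}
Its law is denoted by $Q$, and expectations by $Q[\cdot]$. A path of length $n$
is a choice $\om=(x_t,w_t)_{t=1}^n$ of one point in each $\eta_t$. With $x_0=0$,
its energy is
\[
H_n(\om)=\sum_{t=1}^n\Big(w_t-\frac12|x_t-x_{t-1}|^2\Big).
\]
This is a discrete time version of the Poissonian model of \cite{BCK}. The
intensity (\ref{int}) arises, after centering, from exponential weights at high
density. It is max-stable: superposing independent copies only shifts the
weights. The {\bf partition function} $Z_n=\sum_\om e^{\beta H_n(\om)}$ is
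finite exactly when $\beta>1$. We write
\[
F_n=\beta^{-1}\ln Z_n\quad(1<\beta<\infty),\qquad
F_n=H_n^*:=\max_\om H_n(\om)\quad(\beta=\infty),
\]
and define the {\bf free energy} and the {\bf moment Lyapunov exponents} by
\begin{equation}\label{pL}
p_d=\lim_n\frac1nQ[F_n],\qquad
\Lambda_d(\theta)=\lim_n\frac1n\ln Q[e^{\theta F_n}],\quad 0<\theta<1 .
\end{equation}
Since $\int e^{\theta w}e^{-w}dw=\infty$ for all $\theta$, the tree formula of
\cite{DS} gives $+\infty$ for $p_d$. The free energy is finite only because
paths can rejoin.

To describe the limit, set $a_k=\ln(k+1)$. With the convention $Y_0=0$, consider
the polytopes
\begin{equation}\label{En}
E_n=\big\{Y\in(-\infty,0]^n:\ Y_i-Y_j\le a_{j-i}\ \text{ for }0\le i<j\le n\big\},
\end{equation}
and the generating function of their volumes,
\[
\Theta(z)=\sum_{n\ge1}f_nz^n,\qquad f_n=|E_{n-1}|,\quad f_1=1 .
\]
Let $z_0$ be its radius of convergence. Here is the main result.

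\begin{theorem}\label{main}
We have $0<z_0<\infty$, and $\Theta$ is a bijection from $(0,z_0)$ onto
$(0,\infty)$. For every $\beta\in(1,\infty]$ and every $\lm>0$,
\begin{align}
\lim_{d\to\infty}\Big(p_d-\ln\frac d2\Big)&=-\ln z_0,\label{mainp}\\
\lim_{d\to\infty}\Big(\Lambda_d\Big(1-\frac{2\lm}d\Big)-\ln\frac d2\Big)
&=-\ln\Theta^{-1}(\lm).\label{mainL}
\end{align}
\end{theorem}

In particular, for $\theta=1-2\lm/d$,
\begin{equation}\label{gap}
\lim_{d\to\infty}\big(\Lambda_d(\theta)-\theta p_d\big)
=\ln\frac{z_0}{\Theta^{-1}(\lm)} ,
\end{equation}
and the right-hand side is positive and analytic on the whole half-line
$\lm>0$. On a tree at low temperature, the corresponding difference vanishes
identically below a freezing value of $\theta$. No such value appears in
(\ref{gap}).

The second result computes $\Theta$ with no integration at all. It holds for a
general barrier. We write $[z^n]$ for the coefficient of $z^n$ in a formal power
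series.

\begin{theorem}\label{exact}
Let $(a_k)_{k\ge0}$ be any non-decreasing concave sequence with $a_0=0<a_1$, and
define $\Theta$ through (\ref{En}). There is a series $M(z)=1+O(z^2)$ such that,
for all $n\ge1$,
\begin{equation}\label{double}
[z^{n+1}]\,M\,\Theta\,e^{-a_n\Theta}=0,\qquad [z^{n+1}]\,M\,e^{-a_n\Theta}=0 .
\end{equation}
These equations have only one solution with $\Theta=z+O(z^2)$ and $M=1+O(z^2)$.
\end{theorem}

For instance, $f_2=a_1$ and $f_3=2a_1a_2-(a_1^2+a_2^2)/2$.

\begin{remark}
These theorems fall short of the question that motivates them, which is the
behavior of $\chi(d)$. That exponent is tied to the limit $\theta\to0$ at fixed
$d$, whereas (\ref{gap}) concerns fixed $\lm$ and $d\to\infty$. Section
\ref{sec:conj} explains which value of $\lim d\chi(d)$ the solution predicts.
That section is heuristic, and nothing else depends on it.
\end{remark}

The barrier $a_k$ has a simple origin. A path which leaves a given point, and has
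to be at another given point $k+1$ steps later, loses an energy $D\ln(k+1)$. On
the scale $D$ this loss is not random. A path is therefore optimal, roughly, when
no stretch of $k$ consecutive points loses more than $Da_k$, for otherwise the
stretch could be bypassed. The first moment of the number of such paths is a
volume. This gives the upper bounds, and a second moment estimate shows that they
are sharp. For Theorem \ref{exact} we compute one family of integrals in two ways.
A decomposition at record times gives their generating function, and convex
geometry shows that they are polynomials with a double zero at the barrier.

The closest earlier work is on two mean-field models: the Gumbel polymer on the
complete graph of Brunet and Derrida \cite{BD}, and the exponential model of
Brunet, Derrida, Mueller and Munier \cite{BDMM}. The use of the intensity
$e^{-w}dw$ comes from there. In \cite{BDMM} a population is kept at size $N$ by
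selection, and its speed is $\ln\ln N+o(1)$. Formally, this is the case of a
constant barrier $Da_k=\ln N$. In the Euclidean model no selection is imposed, and
the geometry produces a barrier which grows with the time scale. Counting paths
confined to a strip is a standard device for branching random walks, see
\cite{BG}. The polytopes behind Theorem \ref{exact} are the associahedra of Loday
\cite{Lo} and Postnikov \cite{Po}; the latter paper gives their decomposition as
Minkowski sums, and expresses their volumes as combinatorial sums.

Section \ref{sec:pre} collects elementary facts. Sections \ref{sec:exact} and
\ref{sec:press} deal with the limiting model. The upper and lower bounds in
Theorem \ref{main} are proved in Sections \ref{sec:up} and \ref{sec:low}.

\section{Notations and basic facts}\label{sec:pre}

Let $1<\beta<\infty$ and $0<\theta<1$, and divide $\R^d$ into unit cubes. The sum
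of $e^{\beta w}$ over the points of $\eta_t$ located in one cube is a positive
stable variable of index $1/\beta$, so its moment of order $\theta/\beta$ is
finite. Split $Z_n$ according to the cubes visited, bound each step from below by
the distance between its two cubes, and use the subadditivity of
$u\mapsto u^{\theta/\beta}$. This gives $Q[e^{\theta F_n}]\le C^n$ with
$C=C(d,\beta,\theta)$. In particular $Z_n$ is finite, the maximum $H_n^*$ is
attained, and $H^*_n\le F_n$.

The ratio $Z_{n+m}/Z_n$ is an average of copies of $Z_m$ which are independent of
$\cG_n=\sigma(\eta_1,\dots,\eta_n)$, with $\cG_n$-measurable coefficients. By
Jensen's inequality, $Q[F_n]$ and $\ln Q[e^{\theta F_n}]$ are superadditive. For
$\beta=\infty$ this follows by extending the best path. Hence the limits
(\ref{pL}) exist, and
\begin{equation}\label{jensen}
p_d\le\Lambda_d(\theta)/\theta .
\end{equation}
Both $p_d$ and $\Lambda_d$ are smallest when $\beta=\infty$.

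We use the multivariate Mecke formula \cite[Theorem 4.4]{LP}. For $\Phi\ge0$, it
says that $Q[\sum_\om\Phi(\om,\eta)]$ is the integral of
$Q[\Phi(\om,\eta\cup\om)]$ against the $n$-fold product of (\ref{int}). In the
variables
\[
\xi_t=x_t-x_{t-1},\qquad X_t=D^{-1}\big(w_t-|\xi_t|^2/2\big),
\]
the intensity of the $t$-th point becomes
\begin{equation}\label{change}
P(d\xi_t)\,De^{-DX_t}\,dX_t ,
\end{equation}
where, under $P$, the $\xi_t$ are independent standard Gaussian vectors. We write
$S_j=X_1+\dots+X_j$, so that $H_j=DS_j$. For an interval of integers $I$ we write
$S_I=\sum_{t\in I}X_t$.

If $\Psi$ is a function on $\R^d$ with $J=(2\pi)^{-D}\int e^{\Psi}dx\in(0,\infty)$,
then
\begin{equation}\label{gumbel}
\max_{(x,w)\in\eta_t}\big(w+\Psi(x)\big)=\ln J+G ,
\end{equation}
where $G$ is a standard Gumbel variable, $Q(G\le u)=\exp(-e^{-u})$. If $J=\infty$,
the supremum is infinite. Choosing the best step at each time shows that $H_n^*$
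dominates a sum of $n$ Gumbel variables, so $F_n$ is integrable. We need two more
consequences of (\ref{gumbel}).

\begin{lemma}\label{bridge}
Let $y,y'\in\R^d$ and $k\ge1$. One can choose points $(x_t,w_t)\in\eta_t$,
$1\le t\le k$, by a rule commuting with translations, so that with $x_0=y$ and
$x_{k+1}=y'$,
\[
\sum_{t=1}^kw_t-\frac12\sum_{t=1}^{k+1}|x_t-x_{t-1}|^2
=\sum_{t=1}^kG_t-Da_k-\frac{|y'-y|^2}{2(k+1)} ,
\]
where the $G_t$ are independent standard Gumbel variables.
\end{lemma}

\begin{proof}
Given $x_{t-1}$, put $r=k+1-t$ and choose the maximizer in (\ref{gumbel}) for
$\Psi(x)=-|x-x_{t-1}|^2/2-|y'-x|^2/(2r)$. The Gaussian integral yields
\[
w_t-\frac{|x_t-x_{t-1}|^2}2
=G_t+D\ln\frac r{r+1}-\frac{|y'-x_{t-1}|^2}{2(r+1)}+\frac{|y'-x_t|^2}{2r}.
\]
The sum over $t$ telescopes.
\end{proof}

\begin{lemma}\label{conc}
Let $\beta=\infty$. There is a constant $C$, independent of $d$, such that
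$\Lambda_d(s)\le sp_d+Cs^2$ for $0<s\le1/2$.
\end{lemma}

\begin{proof}
Apply (\ref{gumbel}) conditionally on $(\eta_u)_{u\ne t}$. It shows that
$H_n^*=A_t+G_t$, where $A_t$ is a function of $(\eta_u)_{u\ne t}$, and $G_t$ is
standard Gumbel and independent of $(\eta_u)_{u\ne t}$. With $\gamma=Q[G_t]$, the
martingale increments of $H_n^*$ are therefore
\[
\Delta_t:=Q[H_n^*|\cG_t]-Q[H_n^*|\cG_{t-1}]=Q[G_t-\gamma\,|\,\cG_t].
\]
Jensen's inequality gives
$Q[e^{s\Delta_t}|\cG_{t-1}]\le\Gamma(1-s)e^{-\gamma s}\le e^{Cs^2}$. Hence
$\ln Q[e^{sH_n^*}]\le sQ[H_n^*]+Cs^2n$.
\end{proof}

\section{The barrier model and its exact solution}\label{sec:exact}

In this section $(a_k)$ is any sequence as in Theorem \ref{exact}. Let
\[
K_n=\big\{X\in\R^n:\ S_I\ge-a_{|I|}\ \text{ for every interval }
I\subset\{1,\dots,n\}\big\}.
\]
We identify $X$ with the walk $(S_0=0,S_1,\dots,S_n)$; this preserves Lebesgue
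measure. Then $E_n$ is the set of walks in $K_n$ which stay below $0$. Both $K_0$
and $E_0$ are a single point, of mass one.

We first cut the walk at its records, as in the fluctuation theory of random walks
\cite[Chapter XII]{Fe}. Let $0=t_0<t_1<\dots<t_r$ be the times at which $S$
reaches a new strict maximum, and let $g_l=S_{t_l}-S_{t_{l-1}}>0$. The $l$-th
{\it excursion} is the sequence $(S_j-S_{t_{l-1}})_{t_{l-1}<j<t_l}$, which may be
empty. The {\it last piece} is $Y=(S_j-S_{t_r})_{t_r<j\le n}$.

\begin{lemma}\label{ladder}
A walk belongs to $K_n$ if and only if each excursion, as well as the last piece,
belongs to the polytope $E_k$ of its length. For fixed record times, the passage
from $X$ to the $g_l$, the excursions and the last piece preserves Lebesgue
measure. If the last piece has length $k$, then $S_n=g_1+\dots+g_r+Y_k$.
\end{lemma}

\begin{proof}
Only the ``if'' part needs an argument. Let $i<j$, and let $t$ be the last record
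time with $t\le j$. If $i\ge t$, the bound $S_i-S_j\le a_{j-i}$ is a constraint
inside one piece. If $i<t$, then $S_i-S_j\le S_t-S_j\le a_{j-t}\le a_{j-i}$.
\end{proof}

The next lemma is the only place where concavity is used. Its proof is the usual
uncrossing argument for polymatroids.

\begin{lemma}\label{poly}
Let $n\ge1$, and let $\rho_n(y)$ be the volume of $K_n\cap\{S_n=y\}$ in the
coordinates $X_1,\dots,X_{n-1}$. Then $\rho_n$ coincides with a polynomial on
$[-a_n,\infty)$.
\end{lemma}

\begin{proof}
Put $A_n=K_n\cap\{S_n=-a_n\}$. We claim that $K_n=A_n+[0,\infty)^n$. One inclusion
is obvious. For the other, take $X\in K_n$, and lower its coordinates one after the
other as far as possible within $K_n$. Call $I$ tight if $S_I=-a_{|I|}$. At the
end, every index belongs to a tight interval. If two tight intervals $I,J$ overlap
or are adjacent, then by concavity and $a_0=0$,
\[
S_{I\cup J}=S_I+S_J-S_{I\cap J}\le-a_{|I|}-a_{|J|}+a_{|I\cap J|}\le-a_{|I\cup J|},
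\]
so $I\cup J$ is tight. Thus $\{1,\dots,n\}$ is tight, which proves the claim.

It follows that $K_n\cap\{S_n=y\}=A_n+(y+a_n)\Sigma$ for $y\ge-a_n$, where $\Sigma$
is the standard simplex. By Minkowski's theorem on mixed volumes
\cite[Section 5.1]{Sch}, the volume of $A_n+u\Sigma$ is a polynomial in $u\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Define
\[
U_n(y)=\int_{K_n}(y-S_n)_+\,dX,\qquad
B(z,\lm)=\sum_{k\ge0}z^k\int_{E_k}e^{-\lm Y_k}dY .
\]
Note that $B(z,0)=\Theta(z)/z$. Let $y\ge0$. Since $Y_k\le0$,
\[
\int_{(0,\infty)^r}\Big(y-Y_k-\sum_lg_l\Big)_+dg=\frac{(y-Y_k)^{r+1}}{(r+1)!}.
\]
An excursion, together with the record step that ends it, has generating function
$\Theta(z)$. By Lemma \ref{ladder} we have, as formal series in $z$,
\[
\sum_{n\ge0}U_n(y)z^n
=\sum_{k\ge0}z^k\int_{E_k}\sum_{r\ge0}\Theta^r\frac{(y-Y_k)^{r+1}}{(r+1)!}\,dY
=\frac{B(z,\Theta)e^{y\Theta}}{\Theta}-\frac1z .
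\]
Set $M=zB(z,\Theta)/\Theta$. Then $M(0)=1$, and
\begin{equation}\label{U}
U_n(y)=[z^{n+1}]\,Me^{y\Theta},\qquad n\ge0,\ y\ge0 .
\end{equation}
From $U_0(y)=y$ we get $[z]M=0$.

For $n\ge1$ and $y\ge-a_n$ we also have
$U_n(y)=\int_{-a_n}^y(y-u)\rho_n(u)\,du$. By Lemma \ref{poly}, this is a
polynomial which vanishes at $-a_n$ together with its derivative. The right-hand
side of (\ref{U}) is a polynomial in $y$ too, and the two agree on $[0,\infty)$.
They are therefore equal, and (\ref{double}) follows.

Write $M_j=[z^j]M$. The first equation in (\ref{double}) expresses $f_{n+1}$ in
terms of the $f_j$ and $M_j$ with $j\le n$. The second one then gives $M_{n+1}$.
This proves uniqueness.
\end{proof}

\begin{remark}
If $(a_k)$ is strictly concave, $A_n$ is an associahedron in the realization of
\cite{Lo,Po}. Differentiating (\ref{U}) twice shows that its volume is
$[z^{n+1}]M\Theta^2e^{-a_n\Theta}$.
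\end{remark}

\section{Pressure, entropy and absence of freezing}\label{sec:press}

From now on $a_k=\ln(k+1)$. For $\lm>0$, let
\[
L_n(\lm)=\int_{K_n}e^{-\lm S_n}dX .
\]
This is finite since $X_t\ge-a_1$, and submultiplicative since
$K_{n+n'}\subset K_n\times K_{n'}$. We define the pressure
\[
\kappa(\lm)=\lim_n\frac1n\ln L_n(\lm)=\inf_n\frac1n\ln L_n(\lm).
\]
For $m\ge0$, let $E_n(m)$ be the polytope (\ref{En}) with $a_k$ replaced by
\[
b_k=a_k+mk .
\]
As $(b_k)$ is increasing, the argument of Lemma \ref{ladder} gives
\begin{equation}\label{concat}
E_n(m)\times E_{n'}(m)\subset E_{n+n'}(m).
\end{equation}
So we can define the entropy
\[
\sigma(m)=\lim_n\frac1n\ln|E_n(m)|=\sup_n\frac1n\ln|E_n(m)| .
\]
The polytope $E_n(m)$ contains the cube $[-b_1,0]^n$. Its elements have increments
at least $-b_1$ and satisfy $Y_n\le0$, so it lies in a simplex of volume
$(nb_1)^n/n!$. Hence
\begin{equation}\label{sig}
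\ln(a_1+m)\le\sigma(m)\le1+\ln(a_1+m).
\end{equation}
In particular $z_0=e^{-\sigma(0)}\in(0,\infty)$.

\begin{proposition}\label{press}
\begin{itemize}
\item[(a)] $e^{-\kappa(\lm)}=\sup\{z\in(0,z_0):\Theta(z)<\lm\}$. In particular,
$\kappa(\lm)\to\sigma(0)$ as $\lm\to\infty$.
\item[(b)] $\kappa(\lm)=\sup_{m\ge0}\,(\sigma(m)-\lm m)$.
\item[(c)] The function $e^{\sigma(m)}$ is concave.
\end{itemize}
\end{proposition}

\begin{proof}
(a): By Lemma \ref{ladder},
\begin{equation}\label{GF}
L(z,\lm):=\sum_{n\ge0}L_n(\lm)z^n=B(z,\lm)\sum_{r\ge0}\big(\Theta(z)/\lm\big)^r .
\end{equation}
On $E_k$ we have $1\le e^{-\lm Y_k}\le(k+1)^\lm$, so $B(\cdot,\lm)$ has radius of
convergence $z_0$. The radius of $L(\cdot,\lm)$ is $e^{-\kappa(\lm)}$, and (a)
follows.

(b): Put $Y_j=S_j-mj$. Then $X\in K_n$ if and only if $Y_i-Y_j\le b_{j-i}$ for all
$0\le i<j\le n$. Hence $L_n(\lm)\ge e^{-\lm mn}|E_n(m)|$, which gives one
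inequality.

For the other, suppose that $X\in K_n$ and $S_n\le mn-a_n$, that is, $Y_n\le-a_n$.
Let $r\in\{0,\dots,n\}$ maximize $Y_r$, and consider the rotated sequence
\[
(Y_{r+1}-Y_r,\dots,Y_n-Y_r,\ Y_0-Y_r,\dots,Y_{r-1}-Y_r).
\]
It belongs to $E_n(m)$. Indeed, its entries are non-positive, and the only new
constraints are those for $j<r\le i$, where
\[
Y_i-Y_j=(Y_i-Y_n)+Y_n+(Y_0-Y_j)\le b_{n-i}-a_n+b_j\le b_{n-i+j+1}.
\]
For each $r$ the rotation is a volume preserving linear map. Therefore
\[
|K_n\cap\{S_n\le mn-a_n\}|\le(n+1)e^{n\sigma(m)} .
\]
Since $S_n\ge-a_n$ on $K_n$, Fubini's theorem yields
\[
L_n(\lm)\le\lm n(n+1)e^{\lm a_n}\int_0^\infty e^{n(\sigma(m)-\lm m)}dm .
\]
The function $e^{\sigma(m)-\lm m}$ is integrable by (\ref{sig}), and (b) follows.

(c): The constraints defining $E_n(m)$ are linear in $(Y,m)$. By the
Brunn--Minkowski inequality \cite[Section 7.1]{Sch}, $|E_n(m)|^{1/n}$ is concave in
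$m$.
\end{proof}

If $\Theta(z_0)$ were finite, $\kappa$ would be constant on $[\Theta(z_0),\infty)$.
This would be a freezing transition. The logarithmic growth of the barrier rules it
out.

\begin{proposition}\label{nofreeze}
$\Theta(z)\to\infty$ as $z\uparrow z_0$. Consequently
$\kappa(\lm)=-\ln\Theta^{-1}(\lm)$ for all $\lm>0$.
\end{proposition}

\begin{proof}
{\it Step 1}: Fix $\zeta\in(0,z_0)$ and put $\lm=\Theta(\zeta)$. We show that
\begin{equation}\label{key}
\zeta\Theta'(\zeta)\le\frac{\lm^2}\zeta\exp\Big(\sum_nf_n\zeta^n\ln n\Big).
\end{equation}
By Proposition \ref{press}(a), $L_n(\lm)\ge e^{n\kappa(\lm)}=\zeta^{-n}$. With
(\ref{GF}) this gives, for $0<z<\zeta$,
\[
\frac{\lm B(z,\lm)}{\lm-\Theta(z)}\ge\frac\zeta{\zeta-z}.
\]
Letting $z\uparrow\zeta$, we get $\zeta\Theta'(\zeta)\le\lm B(\zeta,\lm)$. It
remains to bound $B$.

Let $\pi_z$ be the probability measure on $\bigcup_nK_n$ with density proportional
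to $z^ne^{-\lm S_n}$. Split a walk at the time $r$ of its minimum, which is almost
surely unique. For $i\le r\le j$ we have $S_i-S_j\le S_i-S_r$, so the constraints
linking the two parts follow from those on the first part. Reversing the order of
the increments maps the walks in $K_r$ which end at their minimum onto $E_r$. Their
total weight is thus $B(z,\lm)$. Hence $L(z,\lm)$ is the product of $B(z,\lm)$ and
the total weight of the non-negative walks, that is,
\begin{equation}\label{WH}
\pi_z(S_j\ge0\text{ for all }j)=1/B(z,\lm).
\end{equation}

We now use Lemma \ref{ladder}. Under $\pi_z$, the number of excursions is geometric
with ratio $\Theta(z)/\lm$, the $g_l$ are exponential with rate $\lm$, and the
excursions are identically distributed. All these variables, and the last piece, are
independent. An excursion has length $n-1$ with probability $f_nz^n/\Theta(z)$, and
its depth is then at most $a_{n-1}=\ln n$.

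Extend the sequence of excursions and gaps to an infinite one. The first excursion
is empty with probability $z/\Theta(z)$. The others start from the points of a
Poisson process of rate $\lm$ on $(0,\infty)$. The number of those which go below
$0$ is a Poisson variable, whose mean is $\lm$ times the mean depth. So no excursion
goes below $0$ with probability at least
\[
\frac z{\Theta(z)}\exp\Big(-\frac\lm{\Theta(z)}\sum_nf_nz^n\ln n\Big).
\]
As $z\uparrow\zeta$, the height of the last record tends to infinity in probability,
while the law of the last piece converges. Hence the last piece goes below $0$ with
vanishing probability. By (\ref{WH}),
\[
B(\zeta,\lm)\le\frac\lm\zeta\exp\Big(\sum_nf_n\zeta^n\ln n\Big),
\]
and (\ref{key}) is proved.

{\it Step 2}: Suppose that $\lm_0=\Theta(z_0)$ is finite. Choose $n_0$ with
$\sum_{n>n_0}f_nz_0^n\le1/2$. Put $\tau=\sum_{n>n_0}f_n\zeta^n\le1/2$ and
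$T=\zeta\Theta'(\zeta)$. By Jensen's inequality,
\[
\sum_{n>n_0}f_n\zeta^n\ln n\le\tau\ln(T/\tau)\le\tfrac12\ln(1+T)+1 .
\]
So (\ref{key}) gives $T\le C\sqrt{1+T}$, with $C$ independent of
$\zeta\in[z_0/2,z_0)$. It follows that $\Theta'(z_0)<\infty$.

By Proposition \ref{press}(a), the convex function $\kappa$ then equals $\sigma(0)$
on $[\lm_0,\infty)$, and has left derivative $-m_0$ at $\lm_0$, where
$m_0=1/(z_0\Theta'(z_0))>0$. The function $\sigma$ is concave by (c), non-decreasing
and unbounded. By (b) and Legendre duality,
\[
\sigma(m)=\inf_{\lm>0}\big(\kappa(\lm)+\lm m\big)=\sigma(0)+\lm_0m,
\qquad 0<m<m_0 .
\]
Thus $e^{\sigma}$ is strictly convex on $(0,m_0)$, which contradicts (c).
\end{proof}

\section{The upper bound}\label{sec:up}

\begin{proposition}\label{upper}
For $\beta\in(1,\infty]$ and $\lm>0$,
\[
\limsup_{d\to\infty}\big(\Lambda_d(1-\lm/D)-\ln D\big)\le\kappa(\lm).
\]
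\end{proposition}

\begin{proof}
It is enough to treat $\beta<\infty$. Put $\theta=1-\lm/D$. Since
$Z_n\ge e^{\beta H_n^*}$ and $\theta<1<\beta$,
\[
e^{\theta F_n}=\sum_\om e^{\theta H_n(\om)}
\big(Z_ne^{-\beta H_n(\om)}\big)^{\theta/\beta-1}
\le\sum_\om e^{\theta H_n(\om)}e^{-(\beta-1)(H_n^*-H_n(\om))}.
\]
Let $R=H_n^*(\eta\cup\om)-H_n(\om)\ge0$ be the largest gain that can be made by
modifying $\om$. The Mecke formula and (\ref{change}) give
\begin{equation}\label{first}
Q[e^{\theta F_n}]\le D^n\,P\otimes Q\Big[\int_{\R^n}e^{-\lm S_n}e^{-(\beta-1)R}\,dX\Big].
\end{equation}

{\it Step 1}: a lower bound on $R$. Fix an integer $W\ge1$ and take $n=NW+1$. Divide
the times into $N$ blocks of length $W$, followed by the block $\{n\}$.

Let $I=\{i+1,\dots,j\}$ be contained in one of the first $N$ blocks, and put
$k=j-i$. Replace the points of $\om$ at the times in $I$ by the points of $\eta$
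given by Lemma \ref{bridge}, with endpoints $x_i$ and $x_{j+1}$. The energy increases
by $D(-S_I-a_k-e_I)$, where
\[
e_I=\frac1D\Big(\frac{|x_{j+1}-x_i|^2}{2(k+1)}-\frac{|\xi_{j+1}|^2}2-G_I\Big)
\]
and $G_I$ is a sum of $k$ independent standard Gumbel variables. Note that $e_I$ does
not depend on $X$. Taking maxima over the intervals in the $l$-th block, put
\[
V_l=\max_I\,(-S_I-a_{|I|})_+,\qquad \bar e_l=\max_I|e_I| .
\]
A modification inside the $l$-th block, or none, gains at least $D(V_l-\bar e_l)_+$.
By (\ref{gumbel}), a modification of the last point gains $(G-DX_n)_+$, where $G$ is
standard Gumbel and independent of the $\bar e_l$. Gains in non-adjacent blocks add
up. Using either the even or the odd blocks, we obtain
\[
R\ge\frac D2\sum_{l=1}^N(V_l-\bar e_l)_++\frac D2\,(G/D-X_n)_+ .
\]

{\it Step 2}: integration over $X$. Put $h=(\beta-1)D/2$, and take $d$ so large that
$h>\lm W$. If $V_1\le u$, then $(X_1+u,\dots,X_W+u)\in K_W$. Hence
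\begin{align*}
\int_{\R^W}e^{-\lm S_W}e^{-h(V_1-\bar e_1)_+}dX
&=\int_0^\infty he^{-hu}\int_{\{V_1\le\bar e_1+u\}}e^{-\lm S_W}dX\,du\\
&\le\frac h{h-\lm W}\,L_W(\lm)\,e^{\lm W\bar e_1},
\end{align*}
and likewise for the other blocks. The integral over $X_n$ equals
$he^{-\lm G/D}/(\lm(h-\lm))$, whose expectation is finite and does not depend on $N$.

{\it Step 3}: the errors. The variable $\bar e_l$ is a function of the $\xi_t$ with
$(l-1)W<t\le lW+1$, and of the environment in the $l$-th block translated by
$-x_{(l-1)W}$. These translated environments are i.i.d.\ and independent of $\xi$. So
the $\bar e_l$ with $l$ of a given parity are i.i.d. By the Schwarz inequality and
(\ref{first}),
\[
\Lambda_d(\theta)-\ln D\le\frac1W\ln L_W(\lm)+\frac1W\ln\frac h{h-\lm W}
+\frac1{2W}\ln P\otimes Q\big[e^{2\lm W\bar e_1}\big].
\]
Each of the first two terms in the bracket defining $e_I$ has the Gamma law of shape
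$D$. Thus $e_I\to0$ in probability as $d\to\infty$, and every fixed exponential moment
of $|e_I|$ is bounded for large $d$. A block contains a fixed number of intervals, so
the last two terms above tend to $0$. We conclude by letting $W\to\infty$.
\end{proof}

\section{The lower bound}\label{sec:low}

Fix $m\ge0$, $\e\in(0,1)$ and an integer $W\ge1$. Put
\[
A=(1-\e)E_W(m),\qquad c=\frac1W\ln|A|,\qquad v=Dm+\ln D+c .
\]
By the choice of $\e$ and $W$, the number $c$ can be made arbitrarily close to
$\sigma(m)$.

\begin{proposition}\label{lower}
For $\beta\in(1,\infty]$ we have $\Lambda_d(\theta)\ge\theta v-Dm-o(1)$ as
$d\to\infty$, uniformly in $\theta\in(0,1)$.
\end{proposition}

\begin{proof}
It is enough to treat $\beta=\infty$. Recall that $b_k=a_k+mk$. Put $\delta=\e a_1/4$,
and choose an integer $k_0$ with $a_{k_0}\ge2(b_W+2)$. Let $n=NW$, and associate to a
path the heights $Y_t=(H_t-tv)/D$. Call the path {\it good} if
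\begin{itemize}
\item[(i)] $(Y_1,\dots,Y_n)\in A^N$;
\item[(ii)] $\big||\xi_t|^2-d\big|\le\delta d/2$ for all $t$, and
$|\xi_s\cdot\xi_t|\le\delta d/(2k_0)$ whenever $0<t-s\le k_0$.
\end{itemize}
By (\ref{concat}), condition (i) implies
\begin{equation}\label{heights}
-b_W\le Y_j\le0,\qquad Y_i-Y_j\le(1-\e)b_{j-i}\qquad(0\le i<j\le n).
\end{equation}
Expanding the square, we see that (ii) implies
\begin{equation}\label{spread}
|x_{i+l}-x_i|^2\ge(1-\delta)\,l\,d\qquad(1\le l\le k_0+1).
\end{equation}
Let $\cN$ be the number of good paths. By (\ref{change}), the intensity of the $t$-th
point, given the earlier ones, is
\begin{equation}\label{intY}
P(d\xi_t)\,e^{-Dm-c}\,e^{-D(Y_t-Y_{t-1})}\,dY_t .
\end{equation}

{\it Step 1}: the first moment. If the steps before time $t$ satisfy (ii), then so
does $\xi_t$, except with a conditional probability at most $r_d$, where $r_d\to0$ by
Chebyshev's inequality. Since $|A^N|=e^{cn}$ and $Y_n\le0$,
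\begin{equation}\label{EN}
Q[\cN]\ge e^{-Dmn}(1-r_d)^n .
\end{equation}

{\it Step 2}: the second moment. By the Mecke formula,
\begin{equation}\label{EN2}
Q[\cN^2]\le Q[\cN]\,\sup_{\om\text{ good}}Q[\cN(\eta\cup\om)].
\end{equation}
Fix a good $\om$. A good path $\om'$ in $\eta\cup\om$ uses the points of $\om$ at some
times, and points of $\eta$ at the other times. The latter times form maximal
intervals, which we call detours. A detour is {\it closed} if it does not contain $n$.
We fix the set of detours, and integrate the points of $\om'$ in them against
(\ref{intY}), going from the last detour to the first. The bounds below are uniform in
the earlier part of $\om'$, so they can be multiplied.

Consider a detour $\{i+1,\dots,j\}$ of length $k$. The heights $(Y'_{i+1},\dots,Y'_j)$
lie in the projection of $A^N$ on these coordinates. All but at most $2W$ of the
coordinates form complete blocks. Hence the projection has volume at most $C_0e^{ck}$,
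where $C_0\ge1$ depends only on $A$. The density of the heights is
$e^{-ck}e^{D(Y'_i-Y'_j-mk)}$. By (\ref{heights}), their integral is at most
\begin{equation}\label{hpart}
C_0\exp\big(D\min\{(1-\e)a_k,\ b_W\}\big).
\end{equation}

If the detour is closed, condition (ii) for $\om'$ also requires
$|x_{j+1}-x'_j|^2\le(1+\delta)d$. Here $x'_j-x_i$ is a sum of $k$ standard Gaussian
vectors. By Markov's inequality, this has probability at most
\[
e^{(1+\delta)D}P\big[e^{-|x_{j+1}-x'_j|^2/2}\big]
=\exp\Big((1+\delta)D-Da_k-\frac{|x_{j+1}-x_i|^2}{2(k+1)}\Big).
\]
The last expression is at most $e^{D(2-a_k)}$ for all $k$. For $k\le k_0$ it is at most
$e^{D(2\delta-a_k)}$, by (\ref{spread}) applied to $\om$. Combining with
(\ref{hpart}), we find that a closed detour of length $k$ contributes at most
\[
q_k=C_0e^{-2\delta D}\quad(k\le k_0),\qquad q_k=C_0(k+1)^{-D/2}\quad(k>k_0).
\]
Observe that $q=\sum_kq_k$ tends to $0$ as $d\to\infty$.

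At most one closed detour starts at each time, so the sum over the closed detours is at
most $(1+q)^n$. There is at most one other detour. It has $n$ possible starting times,
and contributes at most $C_0e^{Db_W}$. Therefore
\begin{equation}\label{cond}
Q[\cN(\eta\cup\om)]\le(n+1)\,C_0e^{Db_W}(1+q)^n .
\end{equation}

{\it Step 3}: conclusion. By (\ref{EN}), (\ref{EN2}) and (\ref{cond}),
\[
Q(\cN>0)\ge\frac{Q[\cN]^2}{Q[\cN^2]}
\ge\frac{e^{-Dmn}}{(n+1)C_0e^{Db_W}}\Big(\frac{1-r_d}{1+q}\Big)^n .
\]
On $\{\cN>0\}$ we have $H_n^*\ge nv-Db_W$. Letting $N\to\infty$ at fixed $d$, we get
\[
\Lambda_d(\theta)\ge\theta v-Dm+\ln\frac{1-r_d}{1+q}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions on $z_0$ and $\Theta$ follow from (\ref{sig}) and Proposition
\ref{nofreeze}.

For $\theta=1-\lm/D$ we have $\theta v-Dm=\ln D+c-\lm m+o(1)$. Let $c$ tend to
$\sigma(m)$ in Proposition \ref{lower}, optimize over $m$, and use Proposition
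\ref{press}(b). This gives
\[
\liminf_{d\to\infty}\big(\Lambda_d(1-\lm/D)-\ln D\big)\ge\kappa(\lm).
\]
Together with Propositions \ref{upper} and \ref{nofreeze}, this proves (\ref{mainL}).

By (\ref{jensen}) and (\ref{mainL}), $\limsup_d(p_d-\ln D)\le\kappa(\lm)$ for every
$\lm>0$. As $\lm\to\infty$, the right-hand side tends to $\sigma(0)=-\ln z_0$.

For the converse it suffices to consider $\beta=\infty$. Take $m=0$ and fix
$s\in(0,1/2]$. Lemma \ref{conc} and Proposition \ref{lower} give
\[
p_d\ge\Lambda_d(s)/s-Cs\ge\ln D+c-Cs-o(1).
\]
Let $d\to\infty$, then $s\to0$ and $c\to\sigma(0)$. This proves (\ref{mainp}).
\end{proof}

\section{A prediction for the fluctuation exponent}\label{sec:conj}

Nothing in this section is proved.

If $F_n-np_d$ is of order $n^\chi$, one expects $\Lambda_d(\theta)-\theta p_d$ to behave
like $\theta^{1/\chi}$. This is the replica scaling argument, which in dimension one
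relates $\chi=1/3$ to the cubic term found in \cite{Ka}. For $\theta=1-\lm/D$ we have
$\theta^{1/\chi}\approx e^{-\lm/(D\chi)}$. Suppose that the right-hand side of
(\ref{gap}) decays like $e^{-\lm/g}$, and that the two regimes match. Then
$\chi\sim g/D$.

Such a decay corresponds to $\Theta(z)\approx g\ell$ up to an additive constant, where
$\ell=-\ln(1-z/z_0)$. The computation in Proposition \ref{nofreeze} identifies $\ln M$
with the generating function of the depths of the excursions. If an excursion of length
$n$ has depth $\ln n+O(1)$, this suggests $\ln M\approx g\ell^2/2+c_1\ell$.

Let $\mathcal{Z}$ be a standard normal variable, so that
$e^{g\ell^2/2}=\mathbf{E}\,e^{\sqrt g\,\mathcal{Z}\ell}$. Using
$[z^n](1-z)^{-x}\approx n^{x-1}/\Gamma(x)$ in (\ref{U}), one finds that $U_n(-a_n+y)$ is,
up to a positive factor, close to $\Phi_g(gy+c_2)$, where
\[
\Phi_g(x)=\mathbf{E}\Big[\frac1{\Gamma(x+\sqrt g\,\mathcal{Z})}\Big].
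\]
This is the reciprocal Gamma function evolved by the heat equation for a time $g$. Now we
have seen that the largest zero of the polynomial $U_n$ is a double zero. This selects the
value of $g$.

\begin{conjecture}
Let $g_*$ be the time at which the two zeros of $\Phi_g$ that start from $0$ and $-1$
collide. Then $nf_nz_0^n\to g_*$ as $n\to\infty$, and
\[
\chi(d)\sim\frac{2g_*}d\qquad\text{as }d\to\infty .
\]
\end{conjecture}

A rough numerical evaluation gives $g_*\approx0.37$. The first assertion is a question
about the recursion (\ref{double}) alone. The second would require estimates like those of
Sections \ref{sec:up} and \ref{sec:low} that hold on all time scales at fixed $d$.

\end{document}
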